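\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\GM}{\mathbb{G}_{\mathrm m}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
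\DeclareMathOperator{\id}{id}

\begin{document}

\title[Affine toric varieties and their automorphism groups]{Affine toric varieties determined by their automorphism group\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz, Liendo and Regeta found the normal affine toric varieties that are determined by their abstract automorphism group among irreducible affine varieties, over an uncountable algebraically closed field of characteristic zero. We solve this problem over every algebraically closed field, apart from the line and the plane over $\Fp$. In positive characteristic the answer is different and normality need not be assumed: a toric variety other than the torus is determined if and only if it is smooth. Over every algebraically closed field, the torus of dimension $n$ is determined among varieties of dimension at most $n$.
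\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic $p\ge0$. By an affine toric variety we mean the spectrum $X_S$ of the algebra of an affine semigroup $S$; it need not be normal. We say that $X$ is \emph{determined by its automorphism group} if every irreducible affine variety $Y$ with $\Aut(Y)\simeq\Aut(X)$ as abstract groups is isomorphic to $X$.

Cantat, Regeta and Xie proved that $\AF^n$ has this property when $\KK$ is uncountable, and raised the problem of weakening the hypothesis on $\KK$ \cite[Theorem~A]{CRX}. The results on other toric varieties assume that $\KK$ is uncountable and that $p=0$. After the case of surfaces \cite{LRU}, Regeta and van Santen showed that a normal affine toric variety other than the torus is determined among normal varieties \cite[Corollary~D]{RvS}. Among all irreducible varieties this fails already for surfaces \cite{DL}. D\'iaz, Liendo and Regeta proved that it remains true exactly for the products $\AF^1\times Z$, and that $\GM^n$ is determined among varieties of dimension at most $n$ \cite[Theorem~A]{DLR}.

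Uncountability is what produces algebraic subgroups of $\Aut(Y)$ in these works, since an uncountable closed subgroup of an ind-group has positive dimension. We remove both hypotheses on the field and, when $p>0$, also the normality of $X$.

\begin{introthm}\label{A}
Let $X$ be an affine toric variety of positive dimension, assumed normal if $p=0$. Let $Y$ be an irreducible affine variety with $\Aut(Y)\simeq\Aut(X)$.
\begin{enumerate}
\item If $X$ is a torus and $\dim Y\le\dim X$, then $Y\simeq X$.
\item Suppose that $p=0$ and $X\simeq\AF^1\times Z$ with $Z$ toric, or that $p>0$ and $X\simeq\AF^a\times\GM^b$ with $a\ge1$. Then $Y\simeq X$, except possibly when $\KK=\Fp$ and $X$ is $\AF^1$ or $\AF^2$.
\item If $X$ is neither a torus nor a product as in \textup{(2)}, then infinitely many pairwise non-isomorphic non-normal affine toric varieties have automorphism group isomorphic to $\Aut(X)$ as an ind-group.
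\end{enumerate}
\end{introthm}

Thus the theorem of \cite{DLR} holds over every algebraically closed field of characteristic zero and fails over every one of positive characteristic: the product of a line and a quadratic cone is determined if and only if $p=0$. The bound in (1) is needed by \cite[Example~6.17]{LRU}. We do not settle the two exceptional cases in (2).

The main step applies to non-normal varieties in every characteristic. For normal $X$ over an uncountable field of characteristic zero it is due to \cite{RvS} and \cite{DLR}. The set $\RR(S)$ of Demazure roots and the root subgroups $U_\alpha$ are recalled in Section~\ref{roots}.

\begin{introthm}\label{B}
Let $S$ be an affine semigroup generating a lattice $M$, with $\RR(S)\ne\emptyset$. If $\KK=\Fp$, assume that $X_S$ has a non-constant invertible function or is $\AF^n$ with $n\ge3$. Let $Y$ be an irreducible affine variety and let $\varphi\colon\Aut(X_S)\to\Aut(Y)$ be a group isomorphism. Then $Y$ can be identified with $X_{S'}$, where $S'$ generates $M$ and $\RR(S')=\RR(S)$, so that $\varphi(U_\alpha)=U_\alpha$ for every root $\alpha$ and $\varphi$ is given on the acting torus by a field automorphism of $\KK$. If $X_S$ is normal, it is the normalization of $Y$.
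\end{introthm}

In Section~\ref{additive} we construct a $\GA$-action on $Y$ by estimating degrees. In Section~\ref{sectionB} we show that a single such action forces $Y$ to be toric. The torus has no root subgroups, and we treat it in Section~\ref{sectionA} by \'etale cohomology.

\section{Preliminaries}

Automorphisms act on functions by $gf=f\circ g^{-1}$. We regard the automorphism group of a variety as a subgroup of that of its normalization.

\subsection{Additive group actions}\label{Ga}

Let $\lambda$ be a non-trivial $\GA$-action on an irreducible affine variety $\spec R$. The ring of invariants $R^\lambda$ is factorially closed. If $F=\Frac R^\lambda$, then $F\cdot R$ is a polynomial ring $F[y]$, and $\lambda(s)y=y+P(s)$ for an additive polynomial $P$ over $F$; see \cite[Section~2]{CM}. Let $\partial$ be the derivation $\frac{d}{ds}\lambda(s)|_{s=0}$. If $\partial=0$, then $p>0$ and $\lambda$ factors through the Frobenius of $\GA$. So we can arrange $\partial\ne0$ without changing the image of $\lambda$. For $f\in R^\lambda$, substituting $sf$ for $s$ in the coaction $R\to R[s]$ gives a $\GA$-action $\lambda(sf)$ with derivation $f\partial$, called a \emph{replica} of $\lambda$.

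\subsection{Demazure roots}\label{roots}

Let $S$ be a finitely generated submonoid of $M\simeq\ZZ^n$ that generates $M$, and let $X=X_S$. The torus $T=\Hom(M,\KK^*)$ acts by $t\chi^m=m(t)\chi^m$. Let $\rho$ be the primitive vector of a ray of the cone dual to $S$. Let $F_\rho=\Frac\KK[M\cap\rho^\perp]$ and fix $y_\rho=\chi^{m_0}$ with $\langle m_0,\rho\rangle=1$, so that $\KK(X)=F_\rho(y_\rho)$. We denote by $U_\rho$ the group of automorphisms of $X$ that act on $\KK(X)$ as $F_\rho$-linear translations $y_\rho\mapsto y_\rho+b$, with $b\in F_\rho$.

An element $\alpha\in M$ with $\langle\alpha,\rho\rangle=-1$ is a \emph{Demazure root} of $S$ with ray $\rho$ if the translations
\[
u_\alpha(s)\colon\chi^m\mapsto\chi^m(1+s\chi^\alpha)^{\langle m,\rho\rangle},\qquad s\in\KK,
\]
preserve $\KK[S]$. They then form the \emph{root subgroup} $U_\alpha$, and $tu_\alpha(s)t^{-1}=u_\alpha(\alpha(t)s)$. We write $\RR_\rho(S)$ for the set of these roots and $\RR(S)$ for the union over all rays. For $p=0$ this is the notion of \cite{DL}. For $s\in\KK^*$ define $t_s\in T$ by $m(t_s)=s^{-\langle m,\rho\rangle}$. Conjugation by $t_s$ is multiplication by $s$ on $U_\rho$.

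Much of the next lemma is known for $p=0$; see \cite{Lie,DL,RvS}.

\begin{lemma}\label{toric}
\begin{enumerate}[$(i)$]
\item $U_\rho=\bigoplus_{\alpha\in\RR_\rho(S)}U_\alpha$. If $X$ is normal, $\RR_\rho(S)$ is the non-empty set of all $\alpha$ with $\langle\alpha,\rho\rangle=-1$ and $\langle\alpha,\rho'\rangle\ge0$ for every other ray $\rho'$.
\item Suppose $\RR_\rho(S)\neq\emptyset$. This set is stable under adding elements of $S\cap\rho^\perp$, and $S\cap\rho^\perp$ generates $M\cap\rho^\perp$. In particular, $\RR_\rho(S)$ generates $M$.
\item Let $G\subset U_\rho\subset F_\rho$ be an infinite subgroup such that the quotients of its non-zero elements generate $F_\rho$ over $\KK$. Then the centralizer of $G$ in $\Aut(X)$ is $U_\rho$.
\item If $G\subset\Aut(X)$ is an infinite subgroup and $G\setminus\{\id\}$ is one orbit under conjugation by $T$, then $G$ is a root subgroup.
\item For a prime $\ell\ne p$, the centralizer of the $\ell$-torsion subgroup $T[\ell]$ lies in $T\rtimes\GL(M)$.
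\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose first that $X$ is normal. The translation by $b$ sends $\chi^m$ to $\chi^m(1+f)^{\langle m,\rho\rangle}$, where $f=b/y_\rho$. If it preserves $\KK[S]$, a power of $1+f$ lies in $\KK[M]$, hence so does $f$. Taking $m\in S\cap\rho'^\perp$ with $\langle m,\rho\rangle>0$ shows that $f$ has no pole along the divisor of $\rho'$. So the exponents of $f$ satisfy the stated conditions. Conversely, these conditions give $m+j\alpha\in S$ for $m\in S$ and $0\le j\le\langle m,\rho\rangle$. They hold for $\alpha=m-m_0$ if $m$ is deep enough in the facet $S\cap\rho^\perp$. For general $X$, the group $U_\rho$ is a $T$-stable subgroup of the corresponding group of the normalization. It is therefore a vector subspace and a sum of weight spaces.

$(ii)$ Take replicas of $u_\alpha$, and note that $\Frac\KK[S\cap\rho^\perp]=\KK(X)^{U_\alpha}=F_\rho$ by Section~\ref{Ga}.

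For the remaining statements we may assume that $X$ is normal.

$(iii)$ An automorphism $g$ commuting with $G$ preserves $\KK(X)^G=F_\rho$ and $F_\rho\cdot\KK[S]=F_\rho[y_\rho]$. So $gy_\rho=cy_\rho+c'$ with $c,c'\in F_\rho$, and $gb=cb$ for all $b\in G$. Hence $g$ fixes $F_\rho$ and $c=1$.

$(iv)$ The group $G$ preserves a finite dimensional $T$-stable generating subspace $V\subset\KK[S]$. It is constructible in $\GL(V)$, hence closed, and it is connected by transitivity. Since $G\setminus\{\id\}$ is affine, $\dim G=1$. Since $T$ acts non-trivially, $G\simeq\GA$. The ring $\KK[S]^G$ is graded, factorially closed and of transcendence degree $n-1$, so it is $\KK[S\cap\rho^\perp]$ for some ray $\rho$. Thus $G\subset U_\rho$, and $(i)$ applies.

$(v)$ The open $T$-orbit is the set of points with trivial stabilizer in $T[\ell]$, so the centralizer preserves it.
\end{proof}

\subsection{Three known results}\label{known}

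The following hold in every characteristic.

\emph{Siu's inequality} (\cite[Theorem~2.2.15]{Laz}, \cite{Cut}). Let $L,L'$ be nef real divisor classes on a projective variety of dimension $d$, with $L^d>0$. Then $d\,\frac{L'\cdot L^{d-1}}{L^d}L-L'$ is pseudo-effective.

\emph{B\'ezout's inequalities} (\cite{Hei,HS}). Define the degree of a closed subset of an affine space as the sum of the degrees of all its irreducible components. Then $\deg(C\cap C')\le\deg C\deg C'$, and $C$ is the zero set of polynomials of degree at most $\deg C$. A subset of $C$ cut out by polynomials of degree at most $Q$ has degree at most $Q^{\dim C}\deg C$.

\emph{Boundedness of wound groups.} Let $F$ be a finitely generated extension of $\KK$. Let $G$ be a smooth connected commutative unipotent $F$-group with no $F$-subgroup isomorphic to $\GA$. Then, for every divisorial valuation $v$ of $F/\KK$ and every regular function $c$ on $G$, the function $v\circ c$ is bounded below on $G(F)$. Indeed, the hypothesis persists over separable extensions \cite[Proposition~B.3.2]{CGP} and the valuation ring is excellent, so \cite[Section~10.2, Theorem~1]{BLR} applies.

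\section{Construction of additive group actions}\label{additive}

In this section $Y$ is an irreducible affine variety of dimension $d\ge1$, $R=\KK[Y]$ and $K=\KK(Y)$. Let $E=\KK$ if $\KK\ne\Fp$, and let $E=\KK[z^{\pm1}]$ if $\KK=\Fp$. We prove the following statement, whose hypotheses involve only the abstract group $\Aut(Y)$.

\begin{proposition}\label{existence}
Let $U\subset\Aut(Y)$ be a non-trivial commutative subgroup with a structure of torsion-free $E$-module. Assume that every unit of $E$ acts on $U$ as conjugation by some element of $\Aut(Y)$. Then there are a submodule $U^+$ with $U/U^+$ torsion and a non-trivial $\GA$-action on $Y$ that commutes with $U^+$.
\end{proposition}

\subsection{Products of commuting automorphisms}

Until Section~\ref{conclusion} we assume that $Y$ is normal. Choose a normal projective compactification $\overline Y$ and an effective very ample divisor $H$ with support $\overline Y\setminus Y$ such that the spaces $V_D=H^0(\overline Y,DH)\subset R$ satisfy $V_D=V_1^D$. Let $\deg g$ be the least $D$ with $gV_1\subset V_D$. This degree is submultiplicative. The point of the next lemma is that the exponent does not depend on the number of factors.

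\begin{lemma}\label{helly}
For every $q$ there is a constant $C_q$ with the following property. If $g_1,\dots,g_q\in\Aut(Y)$ commute and $\deg g_i^e\le D$ for all $i$ and all $1\le e\le q$, then $\deg(g_1\cdots g_q)\le C_qD^{d+1}$.
\end{lemma}

The proof follows the induction in Helly's theorem, with weights chosen as in the scaling method for mixed volumes \cite{Gur}.

\begin{proof}
Consider real Cartier divisor classes on normal projective models of $K$, identified under pull-back. Write $L\le L'$ if $L'-L$ is pseudo-effective. The group $\Aut(Y)$ acts linearly on these classes and preserves nefness and the order; $gH$ is the moving part of the linear system $gV_1$. We have $gH\le(\deg g)H$. Conversely, suppose $gH\le cH$. The trace of $gH$ on $\overline Y$ is the polar divisor of $gV_1$, and its $H$-degree is at most $c(H^d)$. So $\deg g\le c(H^d)$.

Let $L_0,\dots,L_d$ be big and nef. We claim that some convex combination $L=\sum c_jL_j$ satisfies
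\begin{equation}\label{balance}
L\le(d+1)(L-c_jL_j)\qquad\text{for all }j.
\end{equation}
Indeed, the function $(c_0\cdots c_d)^d/(L^d)^{d+1}$ is homogeneous of degree zero, and its maximum on the simplex is attained in the interior. Taking logarithmic derivatives there gives $c_jL_j\cdot L^{d-1}=L^d/(d+1)$. Siu's inequality yields $c_jL_j\le\frac d{d+1}L$, which is \eqref{balance}.

Let $\mu=D^{1/q}$. For each $I\subset\{1,\dots,q\}$ we construct a nef class $L_I$ with
\[
H\le L_I\le(qD)^dH\qquad\text{and}\qquad g_iL_I\le(d+1)^{|I|}\mu L_I\quad\text{for }i\in I.
\]
The commuting order-preserving operators $P_i=\sum_{e=0}^{q-1}\mu^{-e}g_i^e$ satisfy $H\le P_iH\le qDH$ and
\[
\mu^{-1}g_iP_iH=P_iH-H+D^{-1}g_i^qH\le P_iH.
\]
So for $|I|\le d$ we take $L_I=(\prod_{i\in I}P_i)H$. For $|I|>d$, choose distinct $i_0,\dots,i_d\in I$, and let $L_I$ be the combination \eqref{balance} of the classes $L_j=L_{I\setminus\{i_j\}}$. Given $i\in I$, induction gives $g_iL_j\le(d+1)^{|I|-1}\mu L_j$ for all $j$ but at most one. Omitting that index by means of \eqref{balance} gives the required inequality.

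For $I=\{1,\dots,q\}$ we obtain
\[
g_1\cdots g_qH\le g_1\cdots g_qL_I\le(d+1)^{q^2}DL_I\le(d+1)^{q^2}q^dD^{d+1}H.\qedhere
\]
\end{proof}

Let $U$ be as in Proposition~\ref{existence}, written additively. If $p=0$ put $z=2$. If $p>0$ and $\KK\ne\Fp$, choose $z\in\KK$ transcendental over $\FF_p$. In all cases let $\OO\subset E$ be the subring generated by $z^{\pm1}$, so that $\OO$ is $\ZZ[1/2]$ or $\FF_p[z^{\pm1}]$. All proper quotients of $\OO$ are finite, and distinct finite sets of powers of $z$ have distinct sums. Fix $\theta\in\Aut(Y)$ with $\theta a\theta^{-1}=za$ for $a\in U$. For a finite set $\Sigma\subset U$ put
\[
B(m,\nu)=\Big\{\sum_{|i|\le m}\ \sum_{a\in\Sigma}n_{i,a}z^ia\ \Big|\ n_{i,a}\in\ZZ,\ |n_{i,a}|\le\nu\Big\}.
\]

\begin{lemma}\label{growth}
There is $\kappa>0$ such that, for every $\Sigma$ and $\nu$, all elements of $B(m,\nu)$ have degree at most $\exp(\kappa m)$ once $m$ is large enough.
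\end{lemma}

\begin{proof}
Let $h=\log\max(\deg\theta,\deg\theta^{-1})$, and let $\epsilon(\nu)$ be the maximum of $\log\deg$ on $B(0,\nu)$. If $p>0$, then $\epsilon$ is bounded. If $p=0$, binary expansion and $2^ia=\theta^ia\theta^{-i}$ give $\epsilon(\nu)=O(\log^2\nu)$. So we can choose $q$ with $\epsilon(q\nu)\le q$.

Cut $\{-m,\dots,m\}$ into $q$ intervals with at most $1+(2m+1)/q$ elements each. This splits $b\in B(m,\nu)$ as $b_1+\dots+b_q$. If $b_j$ corresponds to the interval $[i,i']$ and $1\le e\le q$, then
\[
eb_j=\theta^{i}c_{i}\,\theta\,c_{i+1}\cdots\theta\,c_{i'}\,\theta^{-i'}\qquad\text{with }c_i,\dots,c_{i'}\in B(0,q\nu).
\]
Thus $\log\deg(eb_j)\le2m+1+q+4mh$. Lemma~\ref{helly} gives $\log\deg b\le(d+1)(2+4h)m+O(1)$, and we take $\kappa=(d+1)(3+4h)$.
\end{proof}

\subsection{A zero estimate}

Let $\Omega$ be an algebraic closure of $K$. Embed $Y(\Omega)=\Hom_{\KK\text{-alg}}(R,\Omega)$ in an affine space by $V_1$. The polynomial functions of degree at most $Q$ on it form $\Omega\otimes V_Q$. The group $U$ acts by $\hat a(x)=x\circ a$. We let $y_0$ be the inclusion $R\subset\Omega$ and put $y_a=\hat a(y_0)$.

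Suppose that $\eta\in\Aut(Y)$ acts on $U$ as a unit $e$ of $E$. Extend $\eta$ to $\Omega$ and set $\tilde\eta(x)=\eta\circ x\circ\eta^{-1}$. For $\Phi\in\Omega\otimes R$, the functions $\Phi\circ\tilde\eta$ and $(\eta^{-1}\otimes\eta^{-1})\Phi$ have the same zeros. So $\tilde\eta$ is a Zariski homeomorphism, and
\[
\tilde\eta(y_a)=y_{ea},\qquad\tilde\eta\,\hat a\,\tilde\eta^{-1}=\widehat{ea}.
\]
For a subgroup $A\subset U$, let $Z_A$ be the closure of $\{y_a\mid a\in A\}$. Since $A$ is transitive on this dense subset, $y_0$ lies on a single component $Z_A^\circ$. The stabilizer $A^\circ$ of this component has finite index in $A$, and $Z_{A^\circ}=Z_A^\circ$.

We shall use Artin's lemma: if $f_1,\dots,f_s\in K$ are linearly independent over $K^A$, then the functions $a\mapsto af_i$ on $A$ are linearly independent over $K$.

\begin{lemma}\label{finite}
There is an integer $r$ with the following property. Let $\zeta\in\KK$ be a root of unity of degree at least $r$ over $\Frac\OO$. Let $A\subset U$ be a finitely generated $\OO[\zeta]$-submodule with $Z_A$ irreducible, and let $F=K^A$. Then $A$ acts locally finitely on the $F$-vector space $F\cdot R$.
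\end{lemma}

The descending chain in the proof is modelled on the zero estimates of transcendence theory \cite{Phi}.

\begin{proof}
Choose $\eta\in\Aut(Y)$ acting as $\zeta$, and a finite $\zeta$-stable set $\Sigma$ generating $A$ over $\OO$. Let $J=3d$ and $\nu=(p+1)2^J$, so that $A=\bigcup_mB(m,\nu)$. Let $m$ be large and put $D=\lceil\exp(\kappa(m+1))\rceil$. Then $D$ bounds the degrees of $Y$, of $Z_A$, of $\theta^{\pm1}$, of $\eta^{\pm1}$ and of the elements of $B(m+1,\nu)$. For $0\le j\le J$ define
\[
B_j=B(m-j,2^{J-j}),\qquad Q_0=D,\qquad\Delta_j=DQ_j^d,\qquad Q_{j+1}=\Delta_j^2.
\]
Then $\Delta_J=D^c$, where $c$ depends only on $d$. We take $r$ with $r\log2>c\kappa$.

\smallskip
\emph{Claim. For all large $m$, a polynomial of degree at most $D$ that vanishes at $y_b$ for all $b\in B_0$ vanishes on $Z_A$.}
\smallskip

Let $C_j\subset Y(\Omega)$ be the zero set of all polynomials of degree at most $Q_j$ that vanish at $y_b$ for all $b\in B_j$. Then $\deg C_j\le\Delta_j$ and $Z_A\supset C_0\supset\dots\supset C_J\ni y_0$. The sets $B_{j+1}+B_{j+1}$, $zB_{j+1}$ and $\zeta B_{j+1}$ lie in $B_j$, and $Q_{j+1}\ge DQ_j$. Hence
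\begin{equation}\label{shift}
\tilde\theta,\ \tilde\eta\text{ and all }\hat b\text{ with }b\in B_{j+1}\text{ map }C_{j+1}\text{ into }C_j.
\end{equation}
Suppose that the claim fails for $m$. Then $C_0\ne Z_A$, so $\dim C_0<d$. There is therefore an index $j$ such that $C_j,\dots,C_{j+3}$ have the same dimension $e$ at $y_0$. By \eqref{shift} applied to $-b$, the set $C_{j+1}$ has dimension at most $e$ at $y_b$ for each $b\in B_{j+2}$. Let $W$ be an $e$-dimensional component of $C_{j+2}$ through $y_0$. It follows that
\begin{equation}\label{components}
\hat b(W)\text{ is a component of }C_{j+1}\text{ for every }b\in B_{j+2}.
\end{equation}

The component $W$ is unique. Otherwise, by \eqref{components}, all $y_b$ with $b\in B_{j+2}$ lie in the union of the pairwise intersections of distinct $e$-dimensional components of $C_{j+1}$. This union has degree at most $\Delta_{j+1}^2=Q_{j+2}$, so it contains $C_{j+2}$. But its dimension is less than $e$.

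Uniqueness gives $W\subset C_{j+3}$, and then \eqref{shift} gives $\tilde\theta(W)=\tilde\eta(W)=W$. So the stabilizer $A'$ of $W$ in $A$ is an $\OO[\zeta]$-submodule. Its index is infinite, because $Z_{A'}\subset W\subsetneq Z_A$ and $Z_A$ is irreducible. Thus $A/A'$ has positive rank over $\OO$, and this rank is a multiple of the degree of $\zeta$. So $r$ elements of $\Sigma$ are $\OO$-independent modulo $A'$, and $B_J$ meets at least $2^{r(m-J)}$ cosets of $A'$. Now \eqref{components} yields $2^{r(m-J)}\le D^c$, which is false for large $m$. This proves the claim.

Fix $f\in V_1$, and let $w_m$ be the dimension of the $F$-span of $\{bf\mid b\in B(m,\nu)\}$. Consider the matrix over $K$ with entries $a(bf)=b(af)$, with rows indexed by $a\in B(m,\nu)$ and columns by $b\in B(m+1,\nu)$. An $F$-linear relation among the $af$ is also a relation among the rows, so the rank is at most $w_m$. On the other hand, let $b_if$ be $F$-independent, and suppose that $\sum c_i\,a(b_if)=0$ in every row, with $c_i\in K$. The polynomial $\sum c_i\otimes b_if$ has degree at most $D$. By the claim the relation holds for all $a\in A$, so all $c_i$ vanish by Artin's lemma. Hence the rank is at least $w_{m+1}$.

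Thus $w_{m+1}\le w_m$ for all large $m$, and $Af$ spans a finite dimensional $F$-space. As $V_1$ generates $R$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{existence}}\label{conclusion}

As in \cite{CRX}, we pass from boundedness over the field of invariants to algebraicity over $\KK$. We no longer assume $Y$ normal, and we apply the preceding results to its normalization.

As $A$ ranges over the finitely generated $\OO$-submodules of $U$, the irreducible sets $Z_A^\circ$ form a directed family. Let $Z$ be its largest member and let $U^+$ be the stabilizer of $Z$ in $U$. If $\eta$ acts as a unit $e$, then $\tilde\eta(Z_A^\circ)=Z_{eA}^\circ$, so $\tilde\eta(Z)=Z$. Hence $U^+$ is an $E$-submodule. It meets every sufficiently large $A$ in a subgroup of finite index, so $U/U^+$ is torsion.

Choose $\zeta$ as in Lemma~\ref{finite}. Intersecting a large finitely generated $\OO[\zeta]$-submodule with $U^+$, we obtain such a submodule $A\ne0$ with $Z_A=Z$. Let $F=K^A$. If $c=f/g\in F$ with $f,g\in R$, then $1\otimes f-c\otimes g$ vanishes on $Z$, hence at $y_u$ for $u\in U^+$. So $U^+$ fixes $F$. By Lemma~\ref{finite}, there is a finite dimensional $A$-stable $F$-subspace $V\subset F\cdot R$ containing generators of $R$.

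Suppose $p=0$. The eigenvalues of $A$ on $V$ are homomorphisms to the multiplicative group of a finite extension of $F$. Since $A=2A$, their values have $2^i$-th roots in this function field for all $i$, so they lie in $\KK$. By Cayley--Hamilton, any $a\in A\setminus\{0\}$ is locally finite on $R$ over $\KK$. Its eigenvalues generate a finitely generated group, which is divisible because $a$ is conjugate to all its positive powers. So $a=\exp\partial$ is unipotent, and $\exp(s\partial)$ is the required action.

Suppose $p>0$. Then $A$ has exponent $p$, so its closure $G$ in $\GL(V)$ is a smooth commutative unipotent $F$-group. By density, $G$ acts on the algebra $F\cdot R$ and commutes with $U^+$. By unipotence, every non-zero $A$-stable ideal of $R$ contains a non-zero invariant. Applied to ideals of denominators, this gives $F=\Frac R^A$. If $G$ contains $\GA$ over $F$, we get a coaction $R\to(F\cdot R)[s]$. Multiplying $s$ by a suitable non-zero element of $R^A$ clears the denominators and gives the required action.

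Assume finally that $G$ contains no $\GA$. Choose a basis $f_1,\dots,f_s\in R$ of $V$ and write $af_i=\sum_jc_{ij}(a)f_j$. By Artin's lemma there are $b_1,\dots,b_s\in A$ with $\delta=\det(b_lf_j)\ne0$. Applying the $b_l$ and Cramer's rule gives $c_{ij}(a)\in\delta^{-1}R$. The valuation of each boundary divisor of $\overline Y$ restricts to a trivial or divisorial valuation of $F$. By Section~\ref{known}, the $c_{ij}(a)$ have bounded poles along the boundary as $a$ ranges over the infinite group $A'=A\cap G^\circ(F)$. They therefore lie in a finite dimensional $\KK$-space, and $A'$ is locally finite on $R$ over $\KK$. Its closure in $\Aut(Y)$ is a unipotent algebraic group of positive dimension commuting with $U^+$, and such a group contains $\GA$.\qed

\section{Proof of Theorem B}\label{sectionB}

We combine replicas and centralizers, as in \cite{RvS}, with averaging over a finite subgroup of the torus.

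\begin{proposition}\label{structure}
Let $X=X_S$, let $Y$ be an irreducible affine variety and let $\varphi\colon\Aut(X)\to\Aut(Y)$ be an isomorphism. Let $U'\subset\Aut(X)$ be a commutative group generated by root subgroups whose roots generate $M$. If $\varphi(U')$ contains the image of a non-trivial $\GA$-action $\lambda$ on $Y$, then the conclusions of Theorem~\ref{B} hold.
\end{proposition}

\begin{proof}
We let $\Aut(X)$ act on $R=\KK[Y]$ and $K=\KK(Y)$ through $\varphi$. Fix an odd prime $\ell\ne p$ and let $\Gamma=T[\ell]$. We may assume that the derivation $\partial$ of $\lambda$ is non-zero. For each character $\psi\colon\Gamma\to\KK^*$, the product
\[
\lambda_\psi(s)=\prod_{\gamma\in\Gamma}\gamma\,\lambda\big(\psi(\gamma)^{-1}s\big)\,\gamma^{-1}
\]
is a $\GA$-action with image in $U'$. The derivations of these actions add up to $|\Gamma|\partial$, so one of them is non-zero. Replacing $\lambda$ by that action, we have $\gamma\lambda(s)\gamma^{-1}=\lambda(\psi(\gamma)s)$ for $\gamma\in\Gamma$. Put $R_0=R^\lambda$ and $F=\Frac R_0$, and write $F\cdot R=F[y]$.

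\smallskip
\emph{Step 1. Some $\gamma\in\Gamma\setminus\{1\}$ acts trivially on $R_0$.}
Otherwise every character of $\Gamma$ occurs in the domain $R_0$. Let $f\in R_0$ be an eigenvector of character $\psi^{-1}$. The replicas $\lambda(sgf)$ with $g\in R_0^\Gamma$ commute with $\Gamma$, so their images lie in $T\rtimes\GL(M)$ by Lemma~\ref{toric}$(v)$. If $p>0$ this is absurd, as that group has no infinite subgroup of exponent $p$. If $p=0$, the images are divisible, so they lie in $T$. Then $T$ fixes all the derivations $gf\partial$. Hence it preserves $R_0$ and fixes $R_0^\Gamma$ pointwise. So $T$ acts on $R_0$ through a finite group, and thus trivially. This is again a contradiction.

\smallskip
\emph{Step 2. For some ray $\rho$, the group $U_\rho$ is the group of all automorphisms of $Y$ that act on $F[y]$ as $F$-linear translations.}
Suppose that a root subgroup $U_\beta$ preserves $R_0$ and that $\beta(\gamma)\ne1$. Each element of $U_\beta$ is a commutator $[\gamma,u]$ with $u\in U_\beta$. So $U_\beta$ acts trivially on $R_0$. Its elements are then commutators in the affine group of $F[y]$, that is, translations.

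This applies to some $U_\alpha\subset U'$, and it gives $R^{U_\alpha}=R_0$. Let $\rho$ be the ray of $\alpha$. The groups $T$ and $U_\rho$ normalize $U_\alpha$, so they preserve $R_0$. Hence the sum $G$ of the $U_\beta$ with $\beta\in\RR_\rho(S)$ and $\beta(\gamma)\ne1$ acts by translations.

Every $m\in S\cap\rho^\perp$ is a difference of two such roots. This is clear if $\gamma$ is trivial on $M\cap\rho^\perp$. Otherwise $\beta(\gamma)$ takes all $\ell\ge3$ possible values on $\RR_\rho(S)$, and we use $\beta$ and $\beta+m$ with $\beta(\gamma)\notin\{1,m(\gamma)^{-1}\}$. By Lemma~\ref{toric}$(ii)$ and $(iii)$, the centralizer of $G$ is $U_\rho$. So $U_\rho$ contains every translation that preserves $R$, and in particular all replicas of $\lambda$. Conversely, an element of $U_\rho$ now commutes with $f\partial$ for all $f\in R_0$, so it fixes $F$. As it commutes with a non-trivial translation, it is a translation.

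\smallskip
\emph{Step 3. The field automorphism.}
Choose $y$ to be an eigenvector of $\gamma$. Since $T$ commutes with $\gamma$, it preserves $Fy$. For $u\in U_\rho$ with $uy=y+b$, put $x(u)=b/y$. Then $x\colon U_\rho\to K$ is injective, additive and $T$-equivariant. For $s\ne0,-1$ we therefore have $t_{1+s}=\id+t_s$ on $x(U_\rho)$. Apply this identity to $x(\lambda(cf))$, with $c\in\KK$ and $f\in R_0$, and compare the terms linear in $c$. With $w=(\partial y)/y\ne0$ we get
\[
t_{1+s}(w)\,t_{1+s}(f)=wf+t_s(w)\,t_s(f)\qquad\text{for all }f\in R_0.
\]
By linear independence of characters, the automorphisms $t_{1+s}$, $\id$ and $t_s$ of $R_0$ coincide. So all $t_s$ fix $F$, and $t_s(y^{-1})=\iota(s)y^{-1}$ with $\iota(s)\in F^*$. The map $\iota$ is multiplicative and $\iota(1+s)=1+\iota(s)$, so it defines a field embedding $\KK\to F$. Since $\KK^*$ is divisible, $\iota(\KK)\subset\KK$.

If $y\mapsto y+b$ preserves $R$, then so does $y\mapsto y+cb$ for all $c\in\iota(\KK)$. By interpolation these translations extend to a $\GA$-action on $Y$. Taking replicas, we see that $x(U_\rho)$ is an $R_0$-module. For $\beta\in\RR_\rho(S)$, the subgroup $x(U_\beta)$ is the set of fixed points of $\ker\beta$ in $x(U_\rho)$, so it is a $\KK$-subspace. The scalars $\iota(\KK^*)$ are transitive on its non-zero elements. Hence $\iota$ is an automorphism of $\KK$, and $x(U_\beta)$ is a line $\KK x_\beta$ on which $T$ acts by $\iota\circ\beta$.

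\smallskip
\emph{Step 4. The variety $Y$ is toric.}
We have $R_0\subset\bigoplus_\beta\KK\,x_\beta/x_\alpha$. So $R_0$ is a sum of eigenlines of $T$ with distinct characters, and the $x_\beta$ generate $K=F(x_\alpha)$. A $T$-invariant element of $K$ is fixed by all $t_s$, so it lies in $F$. Its ideal of denominators in $R_0$ contains an eigenvector, so it is constant. Thus $K^T=\KK$.

It follows that for every $m\in M$ the eigenspace of $\iota\circ m$ in $K$ is a line. Choosing eigenvectors for a basis of $M$, we identify $K$ with $\Frac\KK[M]$ so that $\varphi(t)=\iota\circ t$. In particular, $\varphi(T)$ is the whole torus. The poles of elements of $R$ on $\spec\KK[M]$ form a proper closed invariant subset, which must be empty. Hence $R=\KK[S']$ for an affine semigroup $S'$ generating $M$.

Let $\beta\in\RR(S)$. By Lemma~\ref{toric}$(iv)$, $\varphi(U_\beta)=U_{\beta'}$ for some $\beta'\in\RR(S')$. The primitive characters $\beta$ and $\beta'$ have the same kernel, so $\beta'=\pm\beta$. The negative sign would give $(1+s)^{-1}=1+s^{-1}$ for all $s\ne0,-1$. So $\beta'=\beta$. The same argument applies to $\varphi^{-1}$, whence $\RR(S)=\RR(S')$.

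Finally, let $S$ be saturated and let $S''$ be the saturation of $S'$. Then $\emptyset\ne\RR(S)\subset\RR(S'')$. By \cite[Lemma~2.2]{DLR}, such an inclusion between the root sets of two saturated semigroups generating $M$ forces $S=S''$. That statement does not depend on the field, by Lemma~\ref{toric}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We choose a group $U'$ as in Proposition~\ref{structure} with two further properties: it satisfies the hypotheses of Proposition~\ref{existence}, and it is the centralizer of each submodule $U^+$ with torsion quotient. Both properties pass to $\varphi(U')$. Proposition~\ref{existence} then gives a $\GA$-action with image in $\varphi(U')$, and Proposition~\ref{structure} concludes. Fix $\rho$ with $\RR_\rho(S)\ne\emptyset$.

If $\KK\ne\Fp$, take $U'=U_\rho$, with scalars acting through the $t_s$. Here $U^+=U_\rho$, and Lemma~\ref{toric}$(iii)$ applies.

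Let $\KK=\Fp$ and let $\chi^w$ be a non-constant unit of $\KK[S]$. The automorphism $\chi^m\mapsto\chi^{m-\langle m,\rho\rangle w}$ acts on $U'=U_\rho$ as multiplication by $z=\chi^w$. Every element of $U_\rho$ has a non-zero $\KK[z^{\pm1}]$-multiple in $U^+$, unless it is zero. So the quotients of elements of $U^+$ generate a field containing $z$ and all quotients of elements of $U_\rho$. Again Lemma~\ref{toric}$(iii)$ applies.

Let $\KK=\Fp$ and $X_S=\AF^n$ with $n\ge3$. Let $U'=\KK[x_1]^{n-1}$ act by translating $x_2,\dots,x_n$. Identify this $\KK[x_1]$-module with $\KK[z^{\pm1}]$, where $x_1=z^{n-2}+z^{-1}$. The units act through $\GL_{n-1}(\KK[x_1])\subset\Aut(\AF^n)$, and $U^+$ has rank $n-1$ over $\KK[x_1]$. An automorphism $g$ centralizing $U^+$ commutes with the derivations along $v$ and $x_1v$ for $v\in U^+$, so it fixes $x_1$. Then each $gx_i-x_i$ is $U^+$-invariant, so it lies in $\KK[x_1]$. Thus $g\in U'$.
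\end{proof}

\section{Proof of Theorem A}\label{sectionA}

We first construct varieties with the same automorphism group. Case (b) below is the construction of \cite[Proposition~2.9]{DLR}, and our use of class groups follows \cite{AB}. Case (a) accounts for the different answer in positive characteristic.

\begin{proposition}\label{many}
Let $X$ be an irreducible affine variety. Assume that either
\begin{enumerate}[\rm(a)]
\item $p>0$ and $X$ is singular, or
\item $X$ is normal and toric, and is neither a torus nor a product $\AF^1\times Z$ with $Z$ toric.
\end{enumerate}
Then infinitely many pairwise non-isomorphic non-normal irreducible affine varieties have automorphism group isomorphic to $\Aut(X)$ as an ind-group. They are toric if $X$ is.
\end{proposition}

\begin{proof}
Let $R=\KK[X]$. In case (a), let $\Fr$ be the $p$-th power map, let $C=\Fr(R)$ and let $I$ be the ideal of the singular locus. In case (b), let $C$ be the subalgebra generated by the units and let $I$ be the ideal of the closed $T$-orbit.

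Both $C$ and $I$ are $\Aut(X)$-stable. This needs proof only for $I$ in case (b). There a point $x$ lies in the closed orbit if and only if every Weil divisor that is principal near $x$ is principal. Indeed, an invariant divisor that is Cartier at a point of the closed orbit is Cartier everywhere, hence principal. Any other point lies outside some invariant prime divisor. If that divisor were principal, it would be the divisor of a character, which would split off a factor $\AF^1$.

Let $R_l=C+I^l$ and $Y_l=\spec R_l$. As $R/I$ is finite over $C$, the ring $R$ is finite over $R_l$. So $R_l$ is finitely generated. It is $\Aut(X)$-stable and has the same fraction field as $R$.

We can recover $R$ from $R_l$ for large $l$. In case (b), $R$ is its normalization. In case (a), we claim that
\[
R=\{f\in\Frac R_l\mid f^p\in R_l\}.
\]
Let $\widetilde R$ be the normalization of $R$, and choose $j$ with $I^j\widetilde R\subset R$. The Artin--Rees lemma for the ideal $\Fr(I)$ and the finite $C$-modules $\Fr(\widetilde R)\subset\widetilde R$ gives $I^l\widetilde R\cap\Fr(\widetilde R)\subset\Fr(I^j\widetilde R)$ for large $l$. If $f^p\in R_l$, then $(f-g)^p\in I^l$ for some $g\in R$. So $f-g\in I^j\widetilde R\subset R$, proving the claim.

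Hence, for large $l$ and $l'$, every isomorphism $R_l\to R_{l'}$ extends to an automorphism of $R$. It follows that $\Aut(Y_l)=\Aut(X)$, and that $Y_l\simeq Y_{l'}$ only if $R_l=R_{l'}$. The chain $(R_l)$ is not stationary. In case (b) this follows from $R=C\oplus I$. In case (a), if it were stationary from $l$ on, Krull's intersection theorem would make the image of $I^l$ in $R/C$ a torsion $C$-module. Then $I^l\subset\Frac C$, which is absurd.

It remains to see that $X$ and $Y_l$ have the same algebraic families of automorphisms $(g_b)$, parametrized by varieties. A family on $X$ restricts to $R_l$. Conversely, take a family on $Y_l$, let $f\in R$ and let $0\ne h\in I^l$. The functions $g_bf=g_b(fh)/g_bh$ have bounded poles at infinity, so they lie in a finite dimensional space $V\subset R$. Each is the unique solution $v\in V$ of the linear system $(g_bh)v=g_b(fh)$. By Cramer's rule it depends regularly on $b$.
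\end{proof}

For the torus we use only the torsion of $T$ and the action of $\GL(M)$ on it. Finite subgroups were used to recognize the affine space in \cite{KRvS}. Step~2 below adapts the classical cohomological bound for the rank of a free torus action; see \cite{AP}.

\begin{proposition}\label{torus}
Let $T=\GM^n$ with $n\ge2$. If the abstract group $T\rtimes\GL(M)$ acts faithfully by automorphisms on an irreducible affine variety $Y$ with $\dim Y\le n$, then $Y\simeq\GM^n$.
\end{proposition}

\begin{proof}
Let $\ell\ne p$ be an odd prime and let $P\simeq(\QQ_\ell/\ZZ_\ell)^n$ be the $\ell$-primary torsion of $T$. Being divisible, $P$ acts trivially on every finite set. Finite index subgroups of $\GL_n(\ZZ)$ act irreducibly on $\QQ_\ell^n$. Passing to Tate modules, we deduce that
\begin{equation}\label{subgroups}
\text{a subgroup of $P$ with finitely many $\GL(M)$-conjugates is finite or equal to $P$.}
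\end{equation}

\emph{Step 1. All stabilizers in $P$ are finite.}
A quotient of $P$ has finitely many elements of order $\ell$. So if it acts faithfully on an irreducible variety, it acts freely on a dense open subset. By noetherian induction, only finitely many subgroups of $P$ are stabilizers of points of $Y$. By \eqref{subgroups}, it suffices to show that the fixed locus $Y^P$ is empty.

If it is not, let $\pi\colon Y'\to Y$ be the normalized blow-up of $Y^P$ and let $D$ be a component of the divisor $\pi^{-1}(Y^P)$. The kernel of the action of $P$ on $D$ acts faithfully on the conormal line at the generic point of $D$, because $\ell\ne p$. So it embeds in $\QQ_\ell/\ZZ_\ell$. Since $\GL(M)$ permutes the components, this kernel is finite by \eqref{subgroups}. Thus a general $x\in D$ has finite stabilizer $P_x$. The fiber of $\pi$ through $x$ is projective of dimension less than $n$, and carries a $P$-linearized ample line bundle. In the resulting linear action the closure of $P$ is a torus. Its orbit through $x$ is a torus of dimension less than $n$ containing $P/P_x\simeq(\QQ_\ell/\ZZ_\ell)^n$, which is impossible.

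\smallskip
\emph{Step 2. Cohomology of the quotients.}
Let $Y_0\subset Y$ be a minimal non-empty closed $P$-stable subset. By minimality it is irreducible and smooth, and the image $P'$ of $P$ in $\Aut(Y_0)$ acts freely. By Step~1 we can identify $P'$ with the $\ell$-primary torsion of $\GM^n$. Let $P_j=P'[\ell^j]$. All cohomology below is \'etale with coefficients in $\FF_\ell$. The groups are finite, so inverse limits over $j$ are exact. We use Artin's theorem that the cohomology of an affine variety vanishes above its dimension \cite[VI.7.2]{Mil}. Put
\[
\HH^a=\varprojlim_jH^a(Y_0/P_j),\qquad W_j=(Y_0\times\GM^n)/P_j.
\]

The map $W_j\to\GM^n/P_j$ is an \'etale locally trivial bundle with fiber $Y_0$. Its monodromy on $H^*(Y_0)$ is trivial, as $P'$ is divisible. The transition maps between the bases are $\ell$-th power maps, so they vanish on cohomology of positive degree. The Leray spectral sequences therefore give $\varprojlim H^*(W_j)=H^*(Y_0)$. The torsors $W_j\to Y_0/P_j$ now yield a spectral sequence
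\[
E_2^{a,b}=\HH^a\otimes H^b(\GM^n)\Longrightarrow H^{a+b}(Y_0).
\]
Let $a$ be maximal with $\HH^a\ne0$. The term $E_2^{a,n}$ survives, so $a+n\le\dim Y_0\le n$. Hence $Y_0=Y$, $P'=P$ and $\HH^i=0$ for $i>0$.

The Hochschild--Serre sequences of $Y\to Y/P_j$ now give isomorphisms of $\GL(M)$-modules
\begin{equation}\label{H1}
H^1(Y)\simeq\varprojlim_jH^2(P_j,\FF_\ell)\simeq M/\ell M.
\end{equation}
For the second one, note that $H^2(P_j,\FF_\ell)$ is an extension of $\Hom(\bigwedge^2P_j,\FF_\ell)$ by $\operatorname{Ext}(P_j,\FF_\ell)\simeq M/\ell M$. Restriction is zero on the quotient and bijective on the subgroup.

\smallskip
\emph{Step 3. Invertible functions.}
Let $Y\to A$ be the universal morphism to an abelian variety. The equivariant map $H^1(A)\to H^1(Y)$ is injective by the universal property. If $A\ne0$, it is bijective, since $M/\ell M$ is irreducible. But the eigenspaces on $H^1(A)$ of an involution of $A$ have even dimension, as they come from abelian subvarieties, whereas a reflection has a one-dimensional eigenspace on $M/\ell M$. So $A=0$.

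The class group of a normal projective variety is an extension of a finitely generated group by its Picard variety, the dual of its Albanese variety for rational maps \cite{Lan,Kah}. Applying this to a compactification of the smooth variety $Y$, we find that $\Pic Y$ is finitely generated. We may therefore choose $\ell$ so that $\Pic Y$ has no $\ell$-torsion. Let $L$ be the lattice $\KK[Y]^*/\KK^*$. The Kummer sequence gives $L/\ell L\simeq H^1(Y)$, so $L$ has rank $n$ by \eqref{H1}.

The divisible group $P$ acts trivially on $L$. So units are eigenvectors, and we get a homomorphism from $L$ to the torsion-free group $\Hom(P,\KK^*)$. The Kummer class of a $P$-invariant unit comes from $\HH^1=0$. So the kernel is saturated and contained in $\ell L$, hence zero. A basis of $L$ thus gives $n$ algebraically independent eigenvectors.

Use them as affine coordinates on $\mathbb P^n$, and let $\overline Y$ be the normalization of $\mathbb P^n$ in $\KK(Y)$. It carries a $P$-linearized ample line bundle, so the closure of $P$ is a torus $T'$ of dimension $n$ acting faithfully on $\overline Y$. The elements of $\KK[Y]$ have poles along finitely many prime divisors of $\overline Y$. These are $P$-stable, hence $T'$-stable. So $\KK[Y]$ is a $P$-stable subspace of a rational $T'$-module, and $T'$ acts on $Y$. Thus $Y$ is toric. As $L$ has rank $n$, it is a torus.
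\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $\dim X\ge2$, statement (1) follows from Proposition~\ref{torus}. If $X=\GM$, then $Y$ is a curve with infinitely many automorphisms, so its normalization is $\AF^1$ or $\GM$. The commutator subgroup $\KK^*$ of $\Aut(\GM)$ does not embed in the commutator subgroup $(\KK,+)$ of $\Aut(\AF^1)$. So the normalization is $\GM$. An infinite subgroup of $\Aut(\GM)$ preserves no non-empty finite set, so $Y$ has no singular point.

In the situation of (2), Theorem~\ref{B} shows that $X$ is the normalization of $Y$, and that $T$ and all root subgroups of $X$ preserve $\KK[Y]\subset\KK[X]$. If $X=\AF^a\times\GM^b$, these groups generate a group acting transitively on $X$, hence on $Y$. So $Y$ is smooth and $Y=X$. If $p=0$ and $\KK[X]=\KK[Z][y]$, we argue as in \cite[Proposition~2.5]{DLR}. The ring $\KK[Y]$ contains a positive power of $y$ and is stable under $f\,\partial/\partial y$ for all $f\in\KK[Z]$. So it contains $y$ and $\KK[Z]$, and again $Y=X$.

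Finally, every smooth affine toric variety has the form $\AF^a\times\GM^b$, so statement (3) follows from Proposition~\ref{many}.
\end{proof}

\end{document}
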